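\documentclass[a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\DeclareMathOperator{\Rp}{Re}
\DeclareMathOperator{\Ip}{Im}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathbb E}
\newcommand{\Eq}{\mathbf E_q}

\title{On the zeros of odd order of twisted $L$-functions of degree up to seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be a tempered cuspidal automorphic representation of $GL_n$ over $\mathbb Q$, with $n\leq 7$. Under the Generalized Riemann Hypothesis we prove that, on average over Dirichlet characters $\chi$, a positive proportion of the zeros of $L(s,\pi\times\chi)$ have odd order. This is the analogue of Selberg's theorem on the sign changes of Hardy's function. Levinson's method and pair correlation give statements of this kind for $n\leq 3$, while for $n\geq5$ not even the second moment of the family has been evaluated. The proof compares two mollified mean squares formed from the Dirichlet series of $L(s,\pi\times\chi)^{1/2}$.
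\end{abstract}

\maketitle

\section{Introduction}\label{SectionIntro}

In 1942, Selberg \cite{Selberg} proved that Hardy's function changes sign $\gg T\log T$ times in $[0,T]$. Equivalently, a positive proportion of the zeros of $\zeta$ lie on the critical line and have odd order. Hafner \cite{Hafner} obtained the same for $L$-functions of holomorphic cusp forms. For $\zeta$, more than two thirds of the zeros are now known to be simple and critical \cite{AF, Lamzouri}. For $L$-functions of high degree the problem remains even if the Riemann Hypothesis is granted, since one still has to exclude that almost all zeros have even order.

More can be said on average over twists. Let $\pi$ be a unitary cuspidal automorphic representation of $GL_n$ over $\mathbb Q$, of conductor $N_\pi$. Let $\mathcal F(Q)$ be the set of primitive characters $\chi$ modulo $q$, with $Q\leq q\leq 2Q$ and $(q,N_\pi)=1$. In 2013, Conrey, Iwaniec and Soundararajan \cite{CIS2} combined Levinson's method with their asymptotic large sieve \cite{CIS1} to study the critical zeros of $L(s,\pi\times\chi)$ in such a family, for $n\leq3$. Unconditional results for $n=2,3$ have recently been given by Conrey, Kwan, Lin and Turnage-Butterbaugh \cite{CKLT}. Under the Generalized Riemann Hypothesis (GRH), Chandee, Lee, Liu and Radziwi{\l}{\l} \cite{CLLR} used pair correlation to show that $\frac{11}{12}$ of the zeros are simple when $n=1$.

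Both approaches are limited by the size of the family. At bounded height, mean squares over $\mathcal F(Q)$ can be computed for Dirichlet polynomials of length up to $Q^2$, whereas the approximate functional equation has length $Q^{n/2}$. Thus the second moment is at the very edge of the large sieve when $n=4$ (compare \cite{CL}). For $n=5,6,7$ it corresponds to the tenth, twelfth and fourteenth moments of Dirichlet $L$-functions, for which no asymptotic formula is known even on GRH. Similarly, in this range of lengths Montgomery's argument \cite{Montgomery} would bound the average multiplicity by $\frac n2+\frac2{3n}$, which is less than $2$ only for $n\leq3$. For $n\geq5$ we know of no result, conditional or not, that gives a positive proportion of zeros of odd order in this family.

We prove such a result for $n\leq 7$. We assume that $\pi$ is tempered at every place. By GRH we mean the Riemann Hypothesis for $L(s,\pi\times\psi)$, for all primitive Dirichlet characters $\psi$. Let $N(T,\chi)$ be the number of zeros $\frac12+i\gamma$ of $L(s,\pi\times\chi)$ with $T\leq\gamma\leq 2T$, counted with multiplicity. Let $N_r(T,\chi)$ be the number of distinct such zeros whose order is not divisible by $r$.

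\begin{thm}\label{mainthm}
Let $n,r\geq2$ be integers and $A,\eta>0$. Let $\pi$ be a tempered cuspidal automorphic representation of $GL_n$ over $\mathbb Q$, and assume GRH. There is $c=c(\pi,r,A,\eta)>0$ such that
$$\sum_{\chi\in\mathcal F(Q)}N_r(T,\chi)\geq c\sum_{\chi\in\mathcal F(Q)}N(T,\chi)$$
whenever $Q$ is sufficiently large and
\begin{equation}\label{range}
1\leq T\leq Q^A,\qquad (QT)^{\frac n{2r}+\eta}\leq Q^2T.
\end{equation}
In particular, if $n\leq7$ and $T\geq1$ is fixed, a positive proportion of the zeros with $T\leq\gamma\leq2T$ have odd order.
\end{thm}

For zeros of odd order, \eqref{range} allows $T$ to be as large as $Q^{3-\varepsilon}$, $Q^{1-\varepsilon}$ and $Q^{1/3-\varepsilon}$ for $n=5$, $6$ and $7$ respectively. For $n=4$ it suffices to average over conductors of size $T^\varepsilon$. By the theorems of Deligne and of Newton and Thorne \cite{NT}, the fourth, fifth and sixth symmetric powers of a holomorphic Hecke cusp form of level one are admissible choices of $\pi$, so that GRH is the only hypothesis for them. The theorem does not produce simple zeros, because the argument cannot tell order one from order three. It says nothing about odd order when $n\geq8$, and we have not computed $c$.

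We now describe the idea. Put $\kappa=1/r$, $\LL=\log(QT)$ and $y_0=n/(2r)$, and write
$$\log L(s,\pi)=\sum_{p}\sum_{k\geq1}\frac{a(p^k)}{kp^{ks}},\qquad L(s,\pi)^\kappa=\sum_{m\geq1}\frac{b(m)}{m^s}.$$
On GRH the function $L(s,\pi\times\chi)^\kappa$ is holomorphic to the right of the critical line, as is familiar from the theory of fractional moments \cite{CG, HB}. Suppose that all zeros near $\frac12+i\tau$ have order divisible by $r$. Then near that point the root satisfies a functional equation of degree $n/r$, which exchanges the terms with $m\approx e^{(y_0-y)\LL}$ and those with $m\approx e^{(y_0+y)\LL}$. On the other hand, the mean square of $b(m)$ decays like $(\log m)^{\kappa^2-1}$, so the first group of terms is on average the larger. Condition \eqref{range} puts both groups within reach of the large sieve when $y$ is small.

To make this precise we may assume $\eta<\min(1,y_0)$. Fix a smooth real function $V_-\not\equiv0$ supported in $[y_0-\frac\eta2,y_0-\frac\eta4]$, and let $V_+(y)=V_-(2y_0-y)$. With $\xi(m)=\chi(m)m^{-i\tau}$, we set
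$$S_\pm=\sum_m\frac{b(m)\xi(m)}{\sqrt m}V_\pm\bigg(\frac{\log m}{\LL}\bigg).$$
Fix also a smooth $W\geq0$ supported in $[\frac54,\frac74]$, with $\int W=1$. We average over $\chi$ and $\tau$ by
$$\EE\, G=\frac1{\mathcal W}\sum_{(q,N_\pi)=1}\frac{W(q/Q)}{\varphi(q)}\ \sideset{}{^*}\sum_{\chi\bmod q}\ \int G(\chi,\tau)W\Big(\frac\tau T\Big)\frac{d\tau}T,$$
where the star restricts to primitive characters and $\mathcal W\asymp Q$ is such that $\EE\,1=1$. The corresponding probability is denoted by $\mathbb P$. The quantity that we study is
$$I:=\EE\Big[\big(|S_-|^2-|S_+|^2\big)|M|^2\Big],$$
where $M$ is a short mollifier for $L(\frac12+i\tau,\pi\times\chi)^{\kappa}$. The weight $|M|^2$ prevents the average from being dominated by rare large values, and this is what yields a positive proportion.

In Section \ref{SectionLower} we show that $I\geq1$, using a version of the asymptotic large sieve of \cite{CIS1, CLLR}. In Section \ref{SectionUpper} we bound $I$ from above in terms of the probability of finding near $\tau$ a zero of order not divisible by $r$, and we deduce Theorem \ref{mainthm}. This requires a mollified moment bound, which we obtain by the method of Soundararajan \cite{Sound} and Harper \cite{Harper}, with a mollifier of the type used in \cite{RaS, LR}. We also mention that an imbalance between the mean squares of the two halves of a functional equation was exploited by Milinovich and Ng \cite{MN}, for the derivative of an $L$-function of degree two at its zeros.

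\section{Lower bound}\label{SectionLower}

The hypotheses of Theorem \ref{mainthm} are in force from now on. Implied constants, and the constants denoted by $C$, may depend on $\pi,r,A,\eta,V_-,W$ and $\varepsilon$. Temperedness gives $|a(p^k)|\leq n$ and $|b(m)|\leq d_n(m)$, where $d_n$ is the $n$-fold divisor function. By \eqref{range}, $V_\pm$ are supported in $(0,2)$ and $S_\pm$ have length at most $Q^{2-\eta/2}T$.

We begin by defining the mollifier. Let $\delta>0$ be small; in this section the implied constants do not depend on it. For $j\geq0$ let
$$\theta_j=\delta e^{-j},\qquad z_j=e^{\theta_j\LL},\qquad \ell_j=\lceil\theta_j^{-3/4}\rceil,$$
and let $I_j$ be the set of primes in $(z_{j+1},z_j]$. Then $\sum_{p\in I_j}1/p\ll1$, and $I_j$ is empty for large $j$. With $E_\ell(w)=\sum_{k\leq\ell}w^k/k!$, we put
$$P_j=\sum_{p\in I_j}\bigg(\frac{a(p)\xi(p)}{\sqrt p}+\frac{a(p^2)\xi(p)^2}{2p}\bigg),\qquad M=\prod_{j\geq0}E_{\ell_j}(-\kappa P_j).$$
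Since $\LL\leq(A+1)\log Q$, for small $\delta$ we have
\begin{equation}\label{length}
\prod_j z_j^{2\ell_j}\leq e^{19\delta^{1/4}\LL}\leq Y:=Q^{\eta/40}.
\end{equation}
Hence $M=\sum_{l\leq Y}\lambda(l)\xi(l)/\sqrt l$, with $|\lambda(l)|\leq d_n(l)$.

\begin{prop}\label{lowerbound}
If $\delta$ is fixed and small enough, then $I\geq1$ for all sufficiently large $Q$.
\end{prop}

Let $\check V_\pm(u)=\frac1{2\pi}\int V_\pm(y)e^{iuy}dy$, so that $V_\pm(y)=\int\check V_\pm(u)e^{-iuy}du$. These functions are entire and decay rapidly in horizontal strips. On GRH, the branch of $L(s,\pi\times\chi)^\kappa$ given by the Dirichlet series is holomorphic for $\Rp s>\frac12$ and extends continuously to $\Rp s=\frac12$. We denote its boundary values by
$$F(u)=L\Big(\frac12+i\tau+\frac{iu}\LL,\pi\times\chi\Big)^\kappa,\qquad u\in\mathbb R.$$

\begin{lemma}\label{lemmaContour}
We have
\begin{equation}\label{contour}
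S_\pm=\int_{-\infty}^{\infty}F(u)\check V_\pm(u)du.
\end{equation}
Moreover $MS_\pm=\sum_{m\leq X}c(m)\xi(m)$, where $X=YQ^{2-\eta/2}T$ and the coefficients $c(m)\ll m^{-1/2+\varepsilon}$ do not depend on $\chi,\tau$. For any $k\geq1$, any character $\psi$ modulo $h$ and any real $t$,
\begin{equation}\label{sqrt}
\sum_m c(km)\psi(m)m^{-it}\ll \frac{Y^2}{\sqrt k}\big(kh(1+|t|)\big)^\varepsilon.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi^*$ be the primitive character inducing $\psi$. As $\pi$ is cuspidal and $n\geq2$, the function $L(s,\pi\times\psi^*)$ is entire. On GRH it is $\ll(h(1+|\Ip s|))^\varepsilon$ for $\Rp s\geq\frac12$ (see \cite[Section 5.7]{IK}).

The series $B_k(s)=\sum_mb(km)\psi(m)m^{-s}$ differs from $L(s,\pi\times\psi^*)^\kappa$ only in the Euler factors at $p\mid kh$. For $\Rp s\geq\frac12$ and $p^v\|k$, the factor of $B_k$ has modulus at most $d_n(p^v)(1-p^{-1/2})^{-n}$, while that of $L^\kappa$ has modulus at least $(1+p^{-1/2})^{-n}$. So $B_k$ is holomorphic for $\Rp s>\frac12$, continuous up to the boundary, and $\ll(kh(1+|\Ip s|))^\varepsilon$ there. We apply Fourier inversion on the line $\Ip u=-\LL$, where the series converges absolutely, and move back to the real axis. This gives
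\begin{equation}\label{Bk}
\sum_m\frac{b(km)\psi(m)}{m^{1/2+it}}V_\pm\bigg(\frac{\log km}\LL\bigg)
=\int B_k\Big(\frac12+it+\frac{iu}\LL\Big)k^{-iu/\LL}\check V_\pm(u)du,
\end{equation}
which is $\ll(kh(1+|t|))^\varepsilon$. The case $k=1$, $\psi=\chi$, $t=\tau$ is \eqref{contour}.

Next, $c(m)=m^{-1/2}\sum_{l\mid m}\lambda(l)b(m/l)V_\pm(\log(m/l)/\LL)$, which gives the bound for $c(m)$. In \eqref{sqrt} we fix $l\leq Y$ and put $l_1=l/(l,k)$, $k_1=k/(l,k)$. Then $l\mid km$ exactly when $m=l_1m_1$, and in that case $km/l=k_1m_1$. The sum over $m_1$ is \eqref{Bk} with $k_1$ in place of $k$. Summing trivially over $l$ we obtain \eqref{sqrt}.
\end{proof}

The diagonal terms are best described by a random model. Given $q$, let $\xi$ now be completely multiplicative, with $\xi(p)=0$ for $p\mid q$ and the other $\xi(p)$ independent and uniform on the unit circle. We write $\Eq$ for the expectation, so that $\Eq|\sum c(m)\xi(m)|^2=\sum_{(m,q)=1}|c(m)|^2$. Let $\varphi^*(q)$ be the number of primitive characters modulo $q$.

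\begin{lemma}\label{lemmaSieve}
As $Q\to\infty$,
$$\EE|MS_\pm|^2=\frac1{\mathcal W}\sum_{(q,N_\pi)=1}W\Big(\frac qQ\Big)\frac{\varphi^*(q)}{\varphi(q)}\,\Eq|MS_\pm|^2+o(1).$$
\end{lemma}

\begin{proof}
We pass to the complementary divisor, as in \cite{CIS1, CLLR}. For $(mm',q)=1$,
$$\sideset{}{^*}\sum_{\chi\bmod q}\chi(m)\overline{\chi(m')}=\sum_{\substack{q=df\\ f\mid m-m'}}\mu(d)\varphi(f).$$
The terms $m=m'$ give the main term. With $\widehat W(v)=\int W(x)e^{-ivx}dx$, it remains to show that
\begin{equation}\label{offdiag}
\sum_{(df,N_\pi)=1}\mu(d)W\Big(\frac{df}Q\Big)\frac{\varphi(f)}{\varphi(df)}
\sum_{\substack{m\neq m',\ f\mid m-m'\\(mm',df)=1}}c(m)\overline{c(m')}\,\widehat W\Big(T\log\frac m{m'}\Big)
\end{equation}
is $o(Q)$. Let $D=Q^{\eta/4}$, and let $\chi_d$ be the principal character modulo $d$.

Suppose first that $d>D$. If the terms $m=m'$, which contribute $O(Q^\varepsilon)$, are added to the inner sum, it becomes
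$$\frac1{\varphi(f)}\sum_{\psi\bmod f}\int\Big|\sum_mc(m)\psi\chi_d(m)m^{-i\tau}\Big|^2W\Big(\frac\tau T\Big)\frac{d\tau}T\ll Y^4Q^\varepsilon,$$
by \eqref{sqrt}. As $\varphi(f)/\varphi(df)\leq1/\varphi(d)$ and $f\leq2Q/d$, these $d$ contribute $\ll Y^4Q^{1+\varepsilon}/D=o(Q)$.

Now let $d\leq D$, with $(d,N_\pi)=1$. By conjugation it suffices to treat $m>m'$. Write $m=gk$, $m'=gk'$ with $(k,k')=1$. The conditions in the inner sum of \eqref{offdiag} become $(gkk',d)=1$, $(f,g)=1$ and $f\mid k-k'$. Since $(d,gN_\pi)=1$,
$$\mathbf 1_{(f,gN_\pi)=1}\frac{\varphi(f)}{\varphi(df)}=\frac1{\varphi(d)}\sum_{d_1\mid(dgN_\pi,f)}\frac{\mu(d_1)}{(d_1,d)}.$$
We put $k-k'=fh$ and eliminate $f$. The contribution is then at most
\begin{equation}\label{switched}
\sum_{d\leq D}\frac1{\varphi(d)}\sum_{g\leq X}\ \sum_{d_1\mid dgN_\pi}\ \sum_{h\geq1}|\Sigma|,
\end{equation}
where
$$\Sigma=\sum_{\substack{k>k',\ (k,k')=1\\ k\equiv k'\bmod d_1h}}\chi_d(kk')c(gk)\overline{c(gk')}\,W\bigg(\frac{d(k-k')}{hQ}\bigg)\widehat W\Big(T\log\frac k{k'}\Big).$$
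In any nonzero term $\log(k/k')\geq(k-k')/k\geq hQ/(DX)$. Since $\widehat W$ decays rapidly and there are $Q^{O(1)}$ nonzero terms in all, we may discard those with $h>H:=Q^\varepsilon DX/(QT)$.

To separate $k$ and $k'$, let $v=\log(k/k')$, so that $k-k'=2\sqrt{kk'}\sinh(v/2)$ and $1/X\leq v\leq\log X$. Write $W(x)=\int\widetilde W(w)x^{-iw}dw$, with $\widetilde W$ of rapid decay. Take a smooth $\omega$ supported in $[1/(2X),2\log X]$, equal to $1$ on $[1/X,\log X]$, with $\omega^{(j)}(v)\ll v^{-j}$ for $j\leq 2$. The function
$$G_w(v)=\omega(v)\widehat W(Tv)\big(2\sinh(v/2)\big)^{-iw}$$
satisfies $G_w^{(j)}(v)\ll(1+|w|)^j(1+1/v)^j$ for $j\leq2$. Integrating by parts, we get $G_w(v)=\int\widetilde G_w(t)e^{-itv}dt$ with
$$\widetilde G_w(t)\ll(1+|w|)^2\min\bigg(\frac{\log X}{1+|t|},\frac X{t^2}\bigg).$$
The factor $\omega(v)$ makes the condition $k>k'$ redundant. As $k$ and $k'$ are coprime, the congruence forces $(kk',d_1h)=1$, so it is detected by the characters modulo $d_1h$. After this we remove the condition $(k,k')=1$ by M\"obius inversion. Denoting by $\mathcal C(k,\psi,t)$ the sum in \eqref{sqrt}, we find
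\begin{equation}\begin{split}\notag
|\Sigma|\leq\max_{\psi\bmod d_1h}\sum_{l\leq X}\iint&|\widetilde W(w)\widetilde G_w(t)|\\
&\times\big|\mathcal C(gl,\psi\chi_d,t+\tfrac w2)\,\mathcal C(gl,\psi\chi_d,t-\tfrac w2)\big|\,dt\,dw\ll\frac{Y^4Q^\varepsilon}g.
\end{split}\end{equation}
Therefore the terms $h\leq H$ of \eqref{switched} contribute $\ll Y^4Q^\varepsilon H\ll Y^5DQ^{1-\eta/2+2\varepsilon}=Q^{1-\eta/8+2\varepsilon}$, which is $o(Q)$.
\end{proof}

We record two standard estimates in the random model.

\begin{lemma}\label{lemmaModel}
Let $P=\sum_{p\in I_j}(\alpha_p\xi(p)p^{-1/2}+\alpha'_p\xi(p)^2p^{-1})$, with $|\alpha_p|,|\alpha'_p|\leq2n$. Then, for all integers $k,\ell\geq1$,
\begin{equation}\label{moments}
\Eq|P|^{2k}\leq(Ck)^k
\end{equation}
and
\begin{equation}\label{truncmoments}
\Eq|E_\ell(P)|^{2k}\leq\exp\bigg(O_k\bigg(\sum_{p\in I_j}\Big(\frac{|\alpha_p|^2}p+\frac1{p^2}\Big)\bigg)\bigg).
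\end{equation}
\end{lemma}

\begin{proof}
Expanding the power gives $\Eq|\sum w_p\xi(p)|^{2k}\leq k!(\sum|w_p|^2)^k$, and the same holds with $\xi(p)^2$ in place of $\xi(p)$. This proves \eqref{moments}. Let $P^*$ be obtained from $P$ by replacing each coefficient by its modulus. The coefficients of $E_\ell(P)^k$ are dominated by those of $e^{kP^*}$, so the left-hand side of \eqref{truncmoments} is at most $\Eq e^{2k\Rp P^*}$. This factors over the primes, and each factor is $1+O_k(|\alpha_p|^2/p+p^{-2})$ because the terms of $P^*$ are bounded and have mean zero.
\end{proof}

We can now evaluate the diagonal. Put $\beta=\kappa^2$, so that $0<\beta<1$.

\begin{lemma}\label{lemmaDiagonal}
There are a constant $c_\beta>0$ and numbers $1\leq\mathfrak c_q\ll1$, the same for both signs, such that
$$\Eq|MS_\pm|^2=\mathfrak c_q\Big(\frac2\delta\Big)^\beta\bigg(c_\beta\int_0^2V_\pm(y)^2y^{\beta-1}dy+o(1)\bigg).$$
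Here $o(1)$ tends to zero, uniformly in $q\in[Q,2Q]$ and $T$, when first $Q\to\infty$ and then $\delta\to0$.
\end{lemma}

\begin{proof}
Let $y_p=\log p/\LL$ and
$$F_p(u)=\exp\bigg(\kappa\sum_{k\geq1}\frac{a(p^k)\xi(p)^k}{kp^{k/2}}e^{-ikuy_p}\bigg),\qquad F^\flat(u)=\prod_{y_p\leq2}F_p(u).$$
As $V_\pm$ is supported in $(0,2)$, Fourier inversion gives $S_\pm=\int F^\flat(u)\check V_\pm(u)du$. Hence
\begin{equation}\label{kernel}
\Eq|MS_\pm|^2=\iint K(u,v)\check V_\pm(u)\overline{\check V_\pm(v)}\,du\,dv,
\end{equation}
where $K(u,v)=\Eq[F^\flat(u)\overline{F^\flat(v)}|M|^2]$. Let $K^*$ be defined like $K$, with $\exp(-\kappa\sum_jP_j)$ in place of $M$. By independence $K^*=\prod_{y_p\leq2}K_p$, where $K_p=1$ for $p\mid q$. For $p\nmid q$ and $\delta<y_p\leq2$, we have
\begin{equation}\label{largep}
K_p=1+\beta\frac{|a(p)|^2}pe^{-i(u-v)y_p}+O(p^{-3/2}).
\end{equation}

Suppose that $p\nmid q$ and $y_p\leq\delta$. Then $K_p=\Eq\exp(h_p(u)+\overline{h_p(v)})$, where $h_p(u)$ is $\log F_p(u)$ minus the terms $k=1,2$ of $\log F_p(0)$. Thus $h_p(u)$ has mean zero and $h_p(0)\ll p^{-3/2}$. With $\sigma_p=\min(1,(|u|+|v|)y_p)$,
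$$h_p(u)-h_p(0)=\kappa\frac{a(p)\xi(p)}{\sqrt p}(e^{-iuy_p}-1)+O\Big(\frac{\sigma_p}p\Big),$$
and likewise for $v$. Let $\mathfrak c(p)=\Eq|e^{h_p(0)}|^2$, so that $1\leq\mathfrak c(p)\leq1+O(p^{-3})$. Expanding to second order, we obtain
\begin{equation}\label{smallp}
K_p=\mathfrak c(p)+\beta\frac{|a(p)|^2}p(e^{-iuy_p}-1)(e^{ivy_p}-1)+O(\sigma_pp^{-3/2}).
\end{equation}
By Mertens' estimates,
\begin{equation}\label{mertens}
\sum_{y_p\leq1}\frac{\min(1,xy_p)^2}p\ll\log(2+x)\qquad(x\geq0).
\end{equation}
So \eqref{largep} and \eqref{smallp} imply
\begin{equation}\label{dominated}
\prod_{y_p\leq2}\max(1,|K_p|)\ll\delta^{-C}(2+|u|+|v|)^C.
\end{equation}

We next compare $K$ with $K^*$. Both factor over the sets $I_j$ and the primes $p>z_0$. Since $|E_\ell(w)-e^w|\leq e^{-\ell+e|w|}$, we have $\big||E_\ell(w)|^2-|e^w|^2\big|\leq2e^{-\ell+4|w|}$. Moreover $\Eq e^{8|P_j|}\ll1$ by \eqref{moments}, and $\Eq\prod_{p\in I_j}|F_p(u)|^4=\prod_{p\in I_j}(1+O(1/p))\ll1$. By H\"older's inequality, the factors of $K$ and $K^*$ attached to $I_j$ differ by $O(e^{-\ell_j})$. With \eqref{dominated}, this gives
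\begin{equation}\label{KKstar}
K(u,v)-K^*(u,v)\ll\exp(-\delta^{-3/4})\,\delta^{-C}(2+|u|+|v|)^C.
\end{equation}
The contribution of this difference to \eqref{kernel} tends to $0$ with $\delta$.

By Rankin--Selberg theory (see \cite[Section 2]{RS}),
$$\sum_{p\leq x}\frac{|a(p)|^2(\log p)^2}p\sim\frac12(\log x)^2.$$
Hence the measure with mass $|a(p)|^2y_p^2/p$ at each $y_p$ converges weakly to $y\,dy$ on $[0,2]$. The primes dividing $q$ have total mass $O(1/\LL)$. For fixed $u,v,\delta$, the sum of the error terms in \eqref{largep} and \eqref{smallp} tends to zero. Therefore $K^*(u,v)=\mathfrak c_qK_\delta(u,v)+o(1)$ as $Q\to\infty$, where $\mathfrak c_q=\prod_{p\leq z_0,\,p\nmid q}\mathfrak c(p)$ and
$$K_\delta(u,v)=\exp\bigg(\beta\int_0^\delta(e^{-iuy}-1)(e^{ivy}-1)\frac{dy}y+\beta\int_\delta^2e^{-i(u-v)y}\frac{dy}y\bigg).$$
By \eqref{dominated}, \eqref{KKstar} and dominated convergence, we may replace $K$ by $\mathfrak c_qK_\delta$ in \eqref{kernel}.

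Finally, $(\delta/2)^\beta K_\delta(u,v)\ll(2+|u|+|v|)^C$ uniformly in $\delta$. As $\delta\to0$, it tends to
$$\exp\bigg(\beta\int_0^2(e^{-i(u-v)y}-1)\frac{dy}y\bigg)=\int_0^\infty e^{-i(u-v)y}d\nu(y),$$
where $\nu$ is the law of the sum of the points of a Poisson process on $(0,2]$ with intensity $\beta\,dy/y$. Integrating against $\check V_\pm(u)\overline{\check V_\pm(v)}$ gives $\int V_\pm^2d\nu$. Differentiating the Fourier transform of $\nu$, we see that $y\,d\nu(y)=\beta\,\nu([y-2,y])\,dy$. On $(0,2]$ this is a differential equation for $\nu([0,y])$, and it gives $d\nu(y)=c_\beta y^{\beta-1}dy$ there, with no mass at $0$. The mean of $\nu$ is $2\beta<2$, so $c_\beta>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lowerbound}]
The function $y^{\beta-1}$ is strictly decreasing, and $V_-$ is supported to the left of $y_0$. Therefore
$$\Delta:=c_\beta\int V_-(y)^2\big(y^{\beta-1}-(2y_0-y)^{\beta-1}\big)dy>0.$$
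If $\delta$ is small and $Q$ is large in terms of $\delta$, Lemma \ref{lemmaDiagonal} gives $\Eq|MS_-|^2-\Eq|MS_+|^2\geq\frac12(2/\delta)^\beta\Delta\geq2$ for every $q\in[Q,2Q]$. The weights in Lemma \ref{lemmaSieve} are nonnegative and have sum $1$, so $I\geq2+o(1)$.
\end{proof}

\section{Upper bound}\label{SectionUpper}

From here on $\delta$ is small and fixed, so that Proposition \ref{lowerbound} holds, and constants may depend on it. For $R\geq1$, let $\mathcal B_R$ be the set of pairs $(\chi,\tau)$ such that $L(s,\pi\times\chi)$ has a zero $\frac12+i\gamma$ with $|\gamma-\tau|\leq R/\LL$ and of order not divisible by $r$.

\begin{prop}\label{upperbound}
For $Q$ large and uniformly for $1\leq R\leq\LL/4$, we have
$$I\ll\mathbb P(\mathcal B_R)^{1/2}+\frac1R+\frac R\LL.$$
\end{prop}

The functional equation enters through the following pointwise estimate.

\begin{lemma}\label{lemmaReflection}
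Let $1\leq R\leq\LL/4$, $\chi\in\mathcal F(Q)$ and $\frac54T\leq\tau\leq\frac74T$. If $(\chi,\tau)\notin\mathcal B_R$, then
$$|S_-|-|S_+|\ll\mathcal E:=\int_{-\infty}^\infty|F(u)\check V_-(u)|\Big(\mathbf 1_{|u|>R}+\frac R\LL\Big)du.$$
\end{lemma}

\begin{proof}
The conductor of $\pi\times\chi$ is $N_\pi q^n$. By the functional equation and Stirling's formula, there is a real analytic function $\vartheta$ such that $e^{i\vartheta(t)}L(\frac12+it,\pi\times\chi)$ is real and
$$\vartheta'(t)=\frac n2\log(qt)+O(1)=\frac n2\LL+O(1)\qquad(T\leq t\leq2T).$$
Every zero with $|\gamma-\tau|\leq R/\LL$ has order divisible by $r$, so $L(s,\pi\times\chi)^\kappa$ continues holomorphically across this part of the critical line. Thus $e^{i\kappa\vartheta(\tau+u/\LL)}F(u)$ is analytic on $[-R,R]$, and its $r$-th power is real. On a subinterval where it does not vanish, its argument is constant. By analyticity it is a constant multiple of a real function on the whole of $[-R,R]$. Since $\kappa n/2=y_0$, there are a number $\epsilon$ of modulus one and a real function $Z$, with $|Z|=|F|$, such that
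$$F(u)=\epsilon\,e^{-iy_0u}Z(u)\big(1+O(R/\LL)\big)\qquad(|u|\leq R).$$
The definition of $V_+$ gives $\check V_+(u)=e^{2iy_0u}\overline{\check V_-(u)}$ for real $u$. Let $J=\int_{-R}^RZ(u)e^{-iy_0u}\check V_-(u)du$. Then \eqref{contour} yields
$$S_-=\epsilon J+O(\mathcal E),\qquad S_+=\epsilon\overline J+O(\mathcal E),$$
and the lemma follows.
\end{proof}

To control both $\mathcal E$ and the contribution of $\mathcal B_R$, we need a moment higher than the second.

\begin{lemma}\label{lemmaFourth}
For $Q$ large and all real $u$, we have $\EE|F(u)M|^4\ll(2+|u|)^C$.
\end{lemma}

\begin{proof}
For $|u|>QT$ this follows from the Lindel\"of bound and $M\ll Y$, so let $|u|\leq QT$. We use Soundararajan's inequality \cite{Sound}, in the form proved by Chandee \cite[Theorem 2.1]{Chandee} for general $L$-functions. On GRH, for $x\geq e^2$ and real $t$,
\begin{equation}\begin{split}\notag
\log|L(\tfrac12+it,\pi\times\chi)|\leq\Rp\sum_{p^k\leq x}&\frac{a(p^k)\chi(p)^k}{kp^{k(\frac12+\frac1{\log x}+it)}}\frac{\log(x/p^k)}{\log x}\\
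&+O\bigg(1+\frac{\log(q(2+|t|))}{\log x}\bigg).
\end{split}\end{equation}
Take $t=\tau+u/\LL$ and $x=z_h$. For $j\geq h$, let $P_{h,j}$ be the part of the above sum with $p\in I_j$ and $k\leq2$. The terms with $k\geq3$ contribute $O(1)$, so
\begin{equation}\label{majorant}
|F(u)|\leq e^{C/\theta_h}\prod_{j\geq h}|e^{\kappa P_{h,j}}|\qquad\text{if }z_h\geq e^2.
\end{equation}

Let $\mathcal P_j$ consist of the $j+2$ sums $P_j,P_{0,j},\dots,P_{j,j}$. Given $(\chi,\tau)$, call $j$ \emph{exceptional} if $|P|>\ell_j/20$ for some $P\in\mathcal P_j$. If $z_j\leq\LL$, these sums are $O(\sqrt\LL)$ while $\ell_j\geq(\LL/\log\LL)^{3/4}$, so $j$ is not exceptional. Let $h\geq0$ be the least integer such that no $j\geq h$ is exceptional. Then $z_h\geq\LL^{1/e}$, and \eqref{majorant} applies.

For $|w|\leq\ell/10$ we have $|E_\ell(w)e^{-w}-1|\leq e^{-\ell}$. We use this for each $j\geq h$, with $w=-\kappa P_j$ and with $w=\kappa(P_{h,j}-P_j)$. It gives
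\begin{equation}\label{pointwise}
|F(u)M|^4\ll e^{C/\theta_h}\,\Theta_h\prod_{j\geq h}\big|E_{\ell_j}\big(\kappa(P_{h,j}-P_j)\big)\big|^4\prod_{j<h}|E_{\ell_j}(-\kappa P_j)|^4.
\end{equation}
Here $\Theta_0=1$, and for $h\geq1$ we have inserted the factor
$$\Theta_h=\sum_{P\in\mathcal P_{h-1}}\bigg|\frac{20P}{\ell_{h-1}}\bigg|^{2k_h},\qquad k_h=\bigg\lfloor\frac1{4(A+1)\theta_{h-1}}\bigg\rfloor,$$
which is at least $1$ because $h-1$ is exceptional. It is therefore enough to average the right-hand side of \eqref{pointwise} over all $(\chi,\tau)$ for each fixed $h$, and then to sum over $h$.

By \eqref{length} and the choice of $k_h$, this right-hand side is a sum of squared moduli of Dirichlet polynomials in $\xi$ of length at most $Y^2Q^{1/2}\leq Q$. For such a polynomial $B$, orthogonality gives $\frac1{\varphi(q)}\sum_{\chi\bmod q}|B|^2=\Eq|B|^2$ for every $\tau$. So $\EE|B|^2\ll\max_q\Eq|B|^2$, and we may work in the random model, where different sets $I_j$ are independent.

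In $\kappa(P_{h,j}-P_j)$ the coefficient $\alpha_p$ of $\xi(p)/\sqrt p$ satisfies
$$\alpha_p\ll\min(1,|u|y_p)+\frac{\log p}{\log z_h}.$$
By \eqref{truncmoments} and \eqref{mertens}, the indices $j\geq h$ together contribute a factor $\ll(2+|u|)^C$. This settles $h=0$. For $h\geq1$, each $j<h-1$ contributes a factor $O(1)$. By the Cauchy--Schwarz inequality and Lemma \ref{lemmaModel}, the index $j=h-1$, together with $\Theta_h$, contributes
$$\ll(h+1)\bigg(\frac{Ck_h}{\ell_{h-1}^2}\bigg)^{k_h}\ll(h+1)\big(C\theta_h^{1/2}\big)^{k_h}.$$
Since $k_h\asymp1/\theta_h$ and $h\ll1/\theta_h$, there is $c_1>0$ such that
$$\EE|F(u)M|^4\ll(2+|u|)^C\bigg(1+\sum_{h\geq1}\exp\Big(\frac{C-c_1\log(1/\theta_h)}{\theta_h}\Big)\bigg).$$
The series converges because $\theta_h=\delta e^{-h}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upperbound}]
By \eqref{contour}, Minkowski's inequality, Lemma \ref{lemmaFourth} and the rapid decay of $\check V_\pm$, we have
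$$\EE|MS_\pm|^4\ll1,\qquad\big(\EE|M\mathcal E|^4\big)^{1/4}\ll\frac1R+\frac R\LL.$$
By the Cauchy--Schwarz inequality, the set $\mathcal B_R$ contributes $\ll\mathbb P(\mathcal B_R)^{1/2}$ to $I$. By Lemma \ref{lemmaReflection}, its complement contributes
$$\ll\EE\big[|M\mathcal E|\,(|MS_-|+|MS_+|)\big]\ll\frac1R+\frac R\LL.$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Fix $R$ large enough. Propositions \ref{lowerbound} and \ref{upperbound} then give $\mathbb P(\mathcal B_R)\gg1$ for all large $Q$. Let $T\varrho_\chi$ be the measure of the set of $\tau\in[\frac54T,\frac74T]$ with $(\chi,\tau)\in\mathcal B_R$. Each such $\tau$ lies within $R/\LL$ of an ordinate counted by $N_r(T,\chi)$, so
$$\varrho_\chi^2\leq\varrho_\chi\leq\frac{2R}{T\LL}N_r(T,\chi).$$
Since $\sum_{\chi\in\mathcal F(Q)}\varphi(q)^{-2}\leq\sum_{Q\leq q\leq2Q}\varphi(q)^{-1}\ll1$, the Cauchy--Schwarz inequality yields
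$$1\ll\mathbb P(\mathcal B_R)^2\ll\bigg(\frac1Q\sum_{\chi\in\mathcal F(Q)}\frac{\varrho_\chi}{\varphi(q)}\bigg)^2\ll\frac1{Q^2T\LL}\sum_{\chi\in\mathcal F(Q)}N_r(T,\chi).$$
On the other hand $N(T,\chi)\ll T\LL$ (see \cite[Section 5.3]{IK}), and $\mathcal F(Q)$ has $O(Q^2)$ elements. This proves the first assertion. For the second, take $r=2$ and $\eta=\frac18$. Then $\frac n4+\eta<2$ for $n\leq7$, so \eqref{range} holds for fixed $T$ and large $Q$.
\end{proof}

\end{document}
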